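# A short proof that infinite graphs can be approximated by normal trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkofka, Melcher and Pitz proved that, given a neighbourhood of each end of a connected graph $G$, there is a rayless normal tree $T$ such that every component of $G-T$ lies in one of these neighbourhoods. Their proof rests on the Diestel–Kühn theorem on directions and on Jung's theorem on dispersed sets. We give a short proof from the definitions, by a single greedy rule, that uses neither.

## 1. Introduction

For an end $\omega$ of a graph $G$ and a finite vertex set $X$, let $C(X,\omega)$ be the component of $G-X$ that contains a tail of every ray in $\omega$. These components are the *neighbourhoods* of $\omega$. A rooted tree $T\subseteq G$ is *normal* if the endvertices of every $T$-path are comparable in the tree-order of $T$. Here a *$T$-path* is a non-trivial path in $G$ that meets $T$ exactly in its endvertices.

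**Theorem** (Kurkofka, Melcher and Pitz [5]). *Let $G$ be a connected graph, and let $\mathcal C=\{C(X_\omega,\omega):\omega\in\Omega(G)\}$ consist of a neighbourhood of each end of $G$. Then $G$ contains a rayless normal tree $T$ such that every component of $G-T$ is contained in a member of $\mathcal C$. Moreover, every end of $G$ has a neighbourhood that avoids $T$.*

The theorem implies, for example, that end spaces are ultra-paracompact and that metrizable end spaces are ultrametrizable [5].

### Previous work

The simplest earlier proof known to me is the published one in [5], which already incorporates a referee's simplification. It calls a subgraph *bounded* if it lies in a member of $\mathcal C$, and grows the tree in rounds, as follows.

1. The theorem of Diestel and Kühn [3] that every direction comes from an end supplies, in each unbounded component, a finite separator leaving either no unbounded component or at least two. Separators of the first kind are preferred.
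2. The union of these separators is dispersed, so Jung's theorem [4] extends the tree to cover it. The extension is chosen minimal.
3. A ray in the limit tree is ruled out by linking it, along disjoint paths, to infinitely many disjoint unbounded subgraphs.

Bowler and Reich [1, Theorem 1.3] extended the theorem to connectoids. The ultra-paracompactness of end spaces also follows by combining the representation theorem of Kurkofka and Pitz [6] with [9, Proposition 2.15].

### What is new

The statement is that of [5], and the contribution here is a simpler proof. We replace steps 1–3 by one explicit rule:

> For each vertex $v$ covered by $\mathcal C$, fix any $C_v\in\mathcal C$ containing $v$. Whenever $v$ is a neighbour of an unbounded component $D$, add the finite set $D\cap N(C_v)$ to the tree.

After this step, every remaining piece of $D$ that is adjacent to $v$ lies in $C_v$. This observation drives the whole proof. We need no directions, dispersed sets, distinction between kinds of separators, minimal extensions or systems of disjoint paths.

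The only tool is the textbook fact that a rayless normal tree can be extended to cover finitely many vertices in each component. We prove it in Section 2 for completeness. The proof of the theorem is Section 3. Section 4 shows that the direction theorem and Jung's existence theorem for rayless normal trees now follow as short corollaries.

The scheme of growing a normal tree greedily in countably many rounds is taken from Pitz's proofs of the normal spanning tree criteria of Halin and Diestel [7, 8]. So is the observation that a component surviving all rounds has infinitely many neighbours on a ray. The idea of extending only into unbounded components is from [5].

## 2. Standard facts

We identify subgraphs with their vertex sets where no confusion can arise. For a vertex set $C$, let $N(C)$ be the set of vertices outside $C$ that have a neighbour in $C$. Clearly,

$$
\text{a connected set that meets } C \text{ and avoids } N(C) \text{ is contained in } C. \tag{1}
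$$

Let $T$ be a normal tree and $D$ a component of $G-T$. Any two vertices of $N(D)$ are joined by a $T$-path through $D$, so $N(D)$ is a chain in $T$. An infinite chain lies on a ray of $T$, namely its down-closure. Hence $N(D)$ is finite if $T$ is rayless.

The union $T$ of normal trees $T_0\subseteq T_1\subseteq\cdots$ with a common root is normal, because a $T$-path is a $T_n$-path as soon as $T_n$ contains its endvertices.

The following is the usual way of extending a normal tree; compare [2, Proposition 1.5.6].

**Lemma.** *Let $T$ be a rayless normal tree in a connected graph $G$. For each component $D$ of $G-T$, let $F_D\subseteq D$ be finite. Then $T$ extends to a rayless normal tree $T'$ with the same root such that each $T'\cap D$ is finite, contains $F_D$, and is empty if $F_D$ is empty.*

*Proof.* Given $x\in F_D$, let $t$ be the greatest element of the non-empty finite chain $N(D)$. Attach to $T$ a $t$–$x$ path $P$ with $P-t\subseteq D$. The tree $T\cup P$ is rayless. It is normal, since every $(T\cup P)$-path is a $T$-path or has both endvertices in the chain $N(D)\cup P$. Repeating this finitely often covers $F_D$, using only vertices of $D$.

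Do this separately for each $D$, and let $T'$ be the union of $T$ and these extensions. It is normal, since a $T'$-path meets at most one component of $G-T$. It is rayless, since it arises from $T$ by attaching finite trees. ∎

## 3. Proof of the theorem

We use only two properties of $\mathcal C$: the set $N(C)$ is finite for each $C\in\mathcal C$, and every ray has a tail in some $C\in\mathcal C$. Call a vertex set *bounded* if it is contained in a member of $\mathcal C$. Put $U=\bigcup\mathcal C$, and for each vertex $v\in U$ choose $C_v\in\mathcal C$ with $v\in C_v$.

We construct rayless normal trees $T_0\subseteq T_1\subseteq\cdots$, starting from a single vertex. Given $T_n$, use the Lemma to extend it finitely into each unbounded component $D$ of $G-T_n$, and into no other component, so that $T_{n+1}$ meets $D$ and

$$
D\cap N(C_v)\subseteq T_{n+1}\qquad\text{for each of the finitely many } v\in N(D)\cap U. \tag{2}
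$$

Then $T=\bigcup_n T_n$ is a normal tree. Let $W_n$ be the union of the unbounded components of $G-T_n$. Thus $W_0\supseteq W_1\supseteq\cdots$, and $T- T_n\subseteq W_n$ for all $n$.

**Claim.** $\bigcap_n W_n=\emptyset$.

Suppose that a vertex $x$ lies in an unbounded component $D_n$ of $G-T_n$ for every $n$. Let $K$ be the component of $G-T$ containing $x$, so that $K\subseteq D_n$ for all $n$. If $N(K)$ were finite, it would lie in some $T_n$, giving $K=D_n$. But $T_{n+1}$ meets $D_n$. So $N(K)$ is an infinite chain, and hence lies on a ray. This ray has a tail in $U$, so there is a vertex $v\in N(K)\cap U$.

Choose $n$ with $v\in T_n$. Then $v$ is a neighbour of both $D_n$ and $D_{n+1}$. By (2), the set $D_{n+1}\subseteq D_n- T_{n+1}$ avoids $N(C_v)$. Applying (1) to $D_{n+1}\cup\{v\}$ gives $D_{n+1}\subseteq C_v$, although $D_{n+1}$ is unbounded. This proves the Claim.

**Every component of $G-T$ is bounded.** By the Claim, each vertex of $G-T$ lies in a bounded component of some $G-T_n$, and this contains its component of $G-T$.

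**Every ray $R$ of $G$ has a tail that avoids $T$.** For each $n$, some tail of $R$ avoids $T_n$. This follows by induction, as each round adds only finitely many vertices from each component. Also, $R$ has a tail in some $C\in\mathcal C$. By the Claim, some $W_n$ avoids the finite set $N(C)$. The components of $W_n$ are unbounded, so by (1) they avoid $C$. Hence a tail of $R$ avoids $T_n\cup W_n$, which contains every vertex of $T$.

In particular, $T$ is rayless. Moreover, every ray has a tail in a component $D$ of $G-T$. As $N(D)$ is finite, $D$ is a neighbourhood of the end of that ray, and it avoids $T$. ∎

## 4. Two former ingredients as corollaries

This section is not needed for the theorem. A vertex set is *dispersed* if every end has a neighbourhood that avoids it.

**Corollary 1** (Jung [4]). *Every dispersed set $Z$ in a connected graph $G$ is contained in a rayless normal tree.*

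*Proof.* Apply the theorem to neighbourhoods that avoid $Z$. Then no component of $G-T$ meets $Z$. ∎

A *direction* assigns to each finite $X\subseteq V(G)$ a component $d(X)$ of $G-X$, so that $d(X')\subseteq d(X)$ whenever $X\subseteq X'$.

**Corollary 2** (Diestel and Kühn [3]). *For every direction $d$ on a connected graph $G$, there is an end $\omega$ with $d(X)=C(X,\omega)$ for all finite $X$.*

*Proof.* Otherwise, choose for each end $\omega$ a finite set $X_\omega$ with $C(X_\omega,\omega)\neq d(X_\omega)$, and take $T$ from the theorem. No $d(X)$ is bounded, since its subgraph $d(X\cup X_\omega)$ avoids $C(X_\omega,\omega)$. So every $d(X)$ meets $T$.

Let $t(X)$ be a vertex of $d(X)\cap T$ of minimum height in $T$. By normality, successive vertices of $T$ along any path of $G$ are comparable. Induction along paths in $d(X)$ starting at $t(X)$ therefore shows that $t(X)$ is the least element of $d(X)\cap T$.

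Put $Y_0=\emptyset$ and $Y_{n+1}=Y_n\cup\{t(Y_n)\}$. Then $t(Y_0)<t(Y_1)<\cdots$ is an infinite chain in the rayless tree $T$, a contradiction. ∎
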